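\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\pf{\noindent{\bf Proof }}
\def\qed{\hfill$\Box$\medskip}
\def\C{\mathbb C}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\ta{\tilde\alpha}
\def\tb{\tilde\beta}

\begin{document}
\title{Boundary Forelli theorem for real-analytic domains in $\mathbb C^n$ and the minimal number of bundles of complex lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D\subset\C^n$ be a bounded convex domain with a polynomial or entire defining function $\rho(z,\bar z)$, and let $a_1,\dots,a_{n+1}\in D$ be affinely independent. Suppose that $\rho(a_i,\bar a_j)\ne0$ for some $i\neq j$; for balls, ellipsoids and domains $\sum|h_k|^2<1$ this always holds. If $f\in C(\partial D)$ extends holomorphically along every complex line through one of the points $a_j$, then $f$ is the boundary value of a holomorphic function in $D$. We also find the least number of bundles needed for an arbitrary bounded domain with connected real-analytic boundary. It is $n+1$ for the ball and $n$ for every other domain.
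\end{abstract}

\section{Introduction}

By Forelli's theorem \cite{R}, a function which is smooth at a point and holomorphic on all complex lines through it is holomorphic near that point. The boundary version of the problem is as follows. Let $D\subset\C^n$, $n\ge2$, be a bounded domain. A function $f\in C(\partial D)$ {\it extends along} a complex line $L$ if $f|_{L\cap\partial D}$ has a continuous extension to $L\cap\overline D$ which is holomorphic in $L\cap D$. Let $A(\partial D)$ denote the boundary values of the functions holomorphic in $D$ and continuous in $\overline D$. We call $A\subset D$ a {\it test set} if every $f\in C(\partial D)$ which extends along all complex lines meeting $A$ belongs to $A(\partial D)$.

For the ball, one bundle of lines is not enough. Two bundles suffice for real-analytic functions (Agranovsky \cite{A1}) and for smooth functions (Globevnik \cite{G1}). For continuous functions, an example of Globevnik shows that the vertices must not lie in a complex hyperplane. Agranovsky conjectured in \cite{A1} that $n+1$ affinely independent points suffice, for general smoothly bounded domains as well as for the ball.

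For points inside the ball this is the main theorem of \cite{A2}. The argument there is reported in \cite{G2} to be incomplete; proofs were given by Baracco \cite{B1} and Globevnik \cite{G2}. Vertices outside the ball are allowed in \cite{G2} and by Baracco and Pinton \cite{BP}. The proofs for the ball rely on its automorphisms, or on the fact that its linear slices are stationary discs.

For other domains, Kytmanov and Myslivets \cite{KM} studied the $n$-circular case. Baracco \cite{B2} treated real-analytic functions on strictly convex domains, with stationary discs in place of lines. Lawrence \cite{L} treated lines parallel to the axes for certain ellipsoids and their perturbations.

In this article we extend the theorem on $n+1$ arbitrary affinely independent points from the ball to a class of domains that is dense among convex domains (Theorem \ref{T:main} and Corollary \ref{C:main}). We also determine the least size of a test set for every bounded domain with connected real-analytic boundary (Theorem \ref{T:number}). The known results for the ball are not used.

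\section{Main results}

\begin{theorem}\label{T:main}
Let $D\subset\C^n$ be a bounded convex domain with real-analytic boundary, and let $\rho$ be an entire function on $\C^n\times\C^n$ with $\rho(z,\bar z)=0$ on $\partial D$. Let $A\subset D$ consist of $n+1$ points lying in no complex hyperplane. Suppose that for some two distinct points $a,b\in A$
\begin{equation}\label{E:polar}
\rho(a,\bar a)\ne0,\qquad \rho(a,\bar b)\ne0 .
\end{equation}
Then $A$ is a test set.
\end{theorem}

For the unit ball, the second inequality is the condition $\langle a,b\rangle\neq1$ of \cite{G1,G2}, which interior points always satisfy. The same happens for many other domains.

\begin{corollary}\label{C:main}
Let $h_0,\dots,h_N$ be entire functions, and suppose that
$$D=\{z:\ |h_1(z)|^2+\dots+|h_N(z)|^2+\Re h_0(z)<0\}$$
is a bounded convex domain with real-analytic boundary. Then any $n+1$ affinely independent points of $D$ form a test set.
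\end{corollary}
\pf Put $\rho(z,\bar w)=\sum_{k\ge1} h_k(z)\overline{h_k(w)}+\frac12(h_0(z)+\overline{h_0(w)})$. For $z,w\in D$,
$$2\Re\rho(z,\bar w)=\rho(z,\bar z)+\rho(w,\bar w)-\sum_{k\ge1}|h_k(z)-h_k(w)|^2<0 .$$
Hence (\ref{E:polar}) holds for every pair. \qed

The corollary covers the ball, all real ellipsoids, and the domains $\sum|z_j|^{2m_j}<1$ with positive integers $m_j$. It also covers the bounded domains $\sum|e^{l_k}|^2<1$ with complex affine $l_k$, which approximate every convex body.

By a {\it ball} we mean an image of the unit ball under an invertible complex affine map. The next theorem needs no convexity.

\begin{theorem}\label{T:number}
Let $D\subset\C^n$ be a bounded domain with connected real-analytic boundary. The least number of points in a test set is $n+1$ if $D$ is a ball, and $n$ otherwise. In the second case, almost every $n$-tuple in some nonempty open subset of $D^n$ is a test set.
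\end{theorem}

For ellipsoids and similar algebraic domains there is an explicit criterion.

\begin{theorem}\label{T:disc}
Let $D\subset\C^n$ be a bounded convex domain with a polynomial defining function $\rho(z,\bar z)$, $d\rho\ne0$ on $\partial D$, such that $\rho(z,\bar w)\neq0$ for $z,w\in D$. Let $a,b_2,\dots,b_n\in D$ be affinely independent. If none of the lines joining $a$ to the $b_j$ meets $D$ in a round disc, then these $n$ points form a test set.
\end{theorem}

\begin{remark}{\rm
The condition on discs cannot be dropped. Let $D\subset\C^2$ be circular about $0$, for instance $|z_1|^4+|z_2|^4<1$, and let $0\ne(c,0)\in D$. The function $z_2^2(\bar z_1-\bar c)/\bar z_2$ extends along all lines through $0$ or $(c,0)$, and it is not in $A(\partial D)$.

We do not decide whether Theorem \ref{T:main} holds without (\ref{E:polar}), that is, for all affinely independent points in all convex real-analytic domains.}
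\end{remark}

\section{The approach}

The extensions of $f$ along the lines through $a$ form a function $F_a$ in $D\setminus\{a\}$. We first show that the other bundles force $F_a$ to be real-analytic, although $f$ is only continuous. This is a propagation argument in the spirit of Hanges and Treves \cite{HT}.

Next we compare $F_a$ and $F_b$ near the line joining $a$ and $b$. In \cite{A1,A2,G1,G2} this is done by Fourier series with respect to the rotations about that line. A general domain has no such rotations. We take instead Mellin transforms with respect to the slopes of the lines, and show that the transforms for the two bundles differ by entire functions. As in \cite{AG,T}, we treat $\bar z$ as an independent variable.

For Theorem \ref{T:main}, the resulting relation between $F_a$ and $F_b$ is carried along the line to the vertex $a$. There, as in Forelli's theorem, Liouville's theorem applies on the space of directions.

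With only $n$ vertices, $F_a$ is not known to be real-analytic on the common line. In that case the monodromy about $a$ shows that the Mellin transforms are meromorphic. Their first pole imposes a strong condition on the slice, and the absence of poles implies that $F_a$ is holomorphic.

\section{Preliminaries}

Let $r$ be a real-analytic defining function near $\partial D$, and write $\langle\partial r(x),v\rangle=\sum r_{z_j}(x)v_j$. Suppose that $f$ extends along the lines through $c\in D$. The extensions form a function $F_c$ on $\overline D\setminus\{c\}$, with $|F_c|\le\max|f|$.

The vector field
$$X_c(x)=i\,\overline{\langle\partial r(x),x-c\rangle}\,(x-c),\qquad x\in\partial D,$$
is nonzero exactly where the line through $c$ and $x$ is transversal to $\partial D$. There it is the positively oriented tangent to the boundary of the slice.

Near such a point we parametrize $\partial D$ as $c+\mu(t,u)v(u)$. Here $u\in\C^{n-1}$ is an affine coordinate for the direction $v(u)$, $t$ is real, $\mu$ is real-analytic, and $\partial/\partial t$ is a positive multiple of $X_c$. Continuing $\mu$ holomorphically in $t$, we obtain {\it adapted coordinates} $(t,u)$, $\Im t\ge0$, on $\overline D$. The function $F_c$ is holomorphic in $t$. It is jointly continuous, by the two-constants theorem applied to $F_c(\cdot,u)-F_c(\cdot,u_0)$.

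If $D$ is convex, then $\Re\langle\partial r(x),x-c\rangle>0$ on $\partial D$. So all lines through $c$ are transversal, and with Cauchy's formula we get $F_c\in C(\overline D\setminus\{c\})$.

\begin{lemma}\label{L:planes}
Let $a,b_2,\dots,b_n$ be affinely independent, and let $F$ be continuous in an open set $O\subset\C^n$. Suppose $F$ is holomorphic on $O\cap\Pi$ for each complex $2$-plane $\Pi$ containing $a$ and some $b_j$. Then $F$ is holomorphic in $O$.
\end{lemma}
\pf In the sense of distributions, $\bar\partial F$ vanishes in the directions $z-a$ and $b_j-a$. These span $\C^n$ off the hyperplane through the given points, and a hyperplane is removable. \qed

\section{Real-analyticity of the extensions $F_a$}

We use the FBI criterion \cite[Chapter V]{BCH}. Let $\varphi$ be a bounded measurable function on a ball $|w|<\delta$ in $\mathbb R^m$, and suppose that
\begin{equation}\label{E:FBI}
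\Big|\int_{|w|<\delta}\varphi(w)e^{\lambda(i\eta\cdot w-|w-y|^2)}dw\Big|\le Ce^{-\lambda/C}
\end{equation}
for $\lambda>0$, $|\eta|=1$ and $|y|<1/C$. Then near $0$ the function $\varphi$ extends holomorphically to a ball in $\C^m$. The inversion formula which proves this gives a radius and a bound depending only on $m$, $C$, $\delta$ and $\sup|\varphi|$.

\begin{proposition}\label{P:analytic}
Let $D$ be bounded and convex with real-analytic boundary, and let $f$ extend along all lines meeting $A\subset D$. Let $L$ be a line through $a\in A$ such that $L\cup A$ lies in no complex hyperplane. Choose affine coordinates in which $a=0$ and $L$ is the $z_1$-axis. Then
$$\Phi(\zeta,w)=F_a(\zeta,\zeta w),\qquad w\in\C^{n-1},$$
continued holomorphically to $\zeta=0$, is real-analytic near $(L\cap D)\times\{0\}$.
\end{proposition}
\pf Let $\Omega_w=\{\zeta:(\zeta,\zeta w)\in D\}$. Fix a compact convex set $K\subset\Omega_0$, and $\delta>0$ such that $K\subset\Omega_w$ for $|w|\le\delta$. It suffices to prove (\ref{E:FBI}) for $\varphi=\Phi(\zeta,\cdot)$, uniformly in $\zeta\in K$. Indeed, the Taylor series in $w,\bar w$ then converges uniformly. Its coefficients are uniform limits of difference quotients, so they are holomorphic in $\zeta$. By compactness, we may take $\eta$ near a fixed unit vector $\eta_0$.

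Write $\eta_0\cdot w=\Re l(w)$ with $l$ complex linear. By hypothesis there is $c=(c_1,c')\in A$ with $l(c')\ne0$. At $x=(\zeta,0)\in\partial D$,
$$l(dw(X_c))=-i\,l(c')\,\overline{\langle\partial r(x),x-c\rangle}\,/\zeta .$$
Since $\Re\langle\partial r(x),x-c\rangle>0$, this function has winding number $-1$ along $\partial\Omega_0$. So its real part is positive at some point $x_0$.

Take coordinates $(t,u)$ adapted to $c$ in a neighbourhood of $x_0$ on which $|w|<\delta$ and $\eta_0\cdot\partial w/\partial t\ge c_0>0$. Let $\chi\ge0$ be a smooth function on $\partial D$ with compact support in this neighbourhood and $\chi(x_0)>0$. By Runge's theorem there is a polynomial $\psi$ with $\Re\psi>1$ on $K$ and $\Re\psi<0$ on $\{\xi\in\partial\Omega_0:\chi(\xi,0)=0\}$.

For $\kappa>0$, Cauchy's formula for $\Phi e^{\kappa\lambda\psi}$ turns the integral in (\ref{E:FBI}) into
$$\frac1{2\pi i}\int_{|w|<\delta}\int_{\partial\Omega_w}f(\xi,\xi w)\,e^{\lambda E}\,\frac{d\xi\,dw}{\xi-\zeta},$$
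where $E=i\eta\cdot w-|w-y|^2+\kappa\psi(\xi)-\kappa\psi(\zeta)$. This is an integral over a part of $\partial D$. In the coordinates $(t,u)$, all factors other than $f$ are real-analytic, and $f$ extends holomorphically to $\Im t>0$. So for each $u$ we may move the contour from $t$ to $t+i\epsilon\chi(t,u)$.

Fix a small $\epsilon>0$. For $\eta=\eta_0$, $y=0$ and all small $\kappa$, Taylor's formula gives on the new contour
$$\Re E\le-|w|^2-\tfrac12c_0\epsilon\chi+\kappa(\Re\psi(\xi)-1),$$
where the right side is taken at the unmoved point. On the compact set where $\Re\psi(\xi)\ge1/2$, the function $|w|^2+\chi$ has a positive lower bound. Hence, for small fixed $\kappa$, $\Re E$ has a negative upper bound on the whole contour. This persists for $(\eta,y)$ near $(\eta_0,0)$, and (\ref{E:FBI}) follows. \qed

\section{Separation of variables. Two bundles in terms of Mellin transforms}\label{S:Mellin}

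In this section $n=2$, and $f$ extends along the lines through $a=(0,0)\in D$ and $b=(1,0)\in D$. We write $z$ for $z_1$. Besides real-analyticity of $\partial D$, we assume only that the line $z_2=0$ is transversal to $\partial D$ and meets $D$ in a convex domain $\Omega$. Let $\gamma=\partial\Omega$.

The slopes $\alpha=z_2/z$ and $\beta=z_2/(z-1)$ are related by
$$\alpha=m(z)\beta,\qquad m(z)=1-1/z .$$
For small $\alpha,\beta$ put
$$\Phi_a(z,\alpha)=F_a(z,\alpha z),\qquad \Phi_b(z,\beta)=F_b(z,\beta(z-1)).$$
These functions are bounded, continuous, and holomorphic in $z$.

By transversality, the equation $r(z,\beta(z-1))=0$ can be solved near $\gamma$ as $\bar z=\sigma(z,\beta,\bar\beta)$. Here $\sigma(z,\beta,\tb)$ is holomorphic near $\gamma\times\{(0,0)\}$, and $S(z)=\sigma(z,0,0)$ is the Schwarz function of $\gamma$. Put $\theta=1-1/\sigma$ and $\theta_0=1-1/S$. Then
$$\bar\alpha=\bar\beta\,\theta(z,\beta,\bar\beta)\quad\mbox{on }\partial D,\qquad \theta_0=\overline m\quad\mbox{on }\gamma .$$
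Since $m$ has winding number $0$ on $\gamma$, there is an annular neighbourhood $U$ of $\gamma$ on which $\log m$ and $\log\theta$ are holomorphic for small $\beta,\tb$. We choose the branches which are conjugate on $\partial D$.

For $\nu\in\mathbb Z$ and $s\in\C$ put $p=(s+\nu)/2$ and $q=(s-\nu)/2$. Thus $\alpha^{-p}\bar\alpha^{-q}=|\alpha|^{-s}e^{-i\nu\arg\alpha}$. Let $d^*\alpha$ be area measure divided by $2\pi|\alpha|^2$. For $\Re s<0$ define
\begin{align*}
I&=\int_{|\alpha|<\varepsilon}\Phi_a(z,\alpha)\,\alpha^{-p}\bar\alpha^{-q}\,d^*\alpha,\\
J&=\int_{|\beta|<\varepsilon}\Phi_b(z,\beta)\,m^{-p}\theta^{-q}\Big(1+\frac{\bar\beta\,\theta_{\tb}}{\theta}\Big)\beta^{-p}\bar\beta^{-q}\,d^*\beta ,
\end{align*}
where $\theta=\theta(z,\beta,\bar\beta)$. In each application $z$ ranges over a fixed relatively compact part of $\Omega$, and $\varepsilon$ is small enough for the integrands to be defined there.

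Let $E_\nu(z,s)$, $\nu\in\mathbb Z$, be holomorphic on $X\times\{\Re s<0\}$, where $X$ is a Riemann surface. We call this family {\it tame} if for each compact $K\subset X$
\begin{equation}\label{E:type}
|E_\nu(z,s)|\le C_{K,\nu}\,e^{B_K|s|},\qquad z\in K,\quad\Re s\le-1,
\end{equation}
with $B_K$ independent of $\nu$. We call it {\it negligible} if it extends holomorphically to $X\times\C$ with a bound (\ref{E:type}) for all $s$. Both $I$ and $J$ are tame.

\begin{lemma}\label{L:spread}
If $X$ is connected, a tame family which is negligible on a nonempty open subset is negligible on $X$.
\end{lemma}
\pf For $T\ge2$ expand $E_\nu=\sum e_k(z)(s+T)^k$. Cauchy's inequalities give $|e_k|\le Ce^{3BT}(T-1)^{-k}$ on any fixed compact set. On a fixed small disc they give $|e_k|\le Ce^{3BT}(2(T-1))^{-k}$. By the two-constants theorem,
$$|e_k|\le Ce^{3BT}\big(2^\kappa(T-1)\big)^{-k}\quad\mbox{on }K,$$
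with $B$ and $\kappa>0$ independent of $k,T,\nu$. So the series converges, and is $O(e^{3BT})$, for $|s+T|\le2^{\kappa/2}(T-1)$. For large $T$ this disc contains the disc $|s|\le cT$, where $c>0$ depends only on $\kappa$. \qed

Let $R$ be a ring, relatively compact in $U\cap\Omega$, bounded by two smooth curves homotopic to $\gamma$ in $U$.

\begin{lemma}\label{L:compare}
The family $I-J$ is negligible on $R$.
\end{lemma}
\pf Let $\Gamma$ be a boundary curve of $R$, and let $g$ be holomorphic near $\overline U$. On $\partial D$ we have
$$dz\wedge d^*\alpha=(1+\bar\beta\theta_{\tb}/\theta)\,dz\wedge d^*\beta .$$
In each slice, move $\Gamma$ to the boundary of the slice. Then $\int_\Gamma Ig\,dz$ and $\int_\Gamma Jg\,dz$ become integrals of the same form
$$f\,g\,\alpha^{-p}\bar\alpha^{-q}\,dz\wedge d^*\alpha$$
over the parts $|\alpha|<\varepsilon$ and $|\beta|<\varepsilon$ of $\partial D$. On the symmetric difference of these parts, $\log|\alpha|$ is bounded. Hence $\int_\Gamma(I-J)g\,dz$ is entire in $s$ and bounded by $Ce^{B|s|}\sup_U|g|$.

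Now write $I-J$ on $R$ as the difference of its Cauchy integrals over the outer and inner curves. These are tame inside the outer curve and outside the inner curve, respectively. Taking $g=1/(z-z_0)$, $z_0\notin\overline U$, we see that each is negligible on an open subset. Lemma \ref{L:spread} finishes the proof. \qed

\begin{lemma}\label{L:identity}
Suppose that $\Phi_a=G_a(z,\alpha,\bar\alpha)$ and $\Phi_b=G_b(z,\beta,\bar\beta)$, where $G_a,G_b$ are holomorphic near $\Omega\times\{(0,0)\}$. Then for $z\in R$ and small $\beta,\tb$,
$$G_a\big(z,\,m(z)\beta,\,\tb\theta(z,\beta,\tb)\big)=G_b(z,\beta,\tb).$$
\end{lemma}
\pf The transform of $\alpha^j\bar\alpha^k$ is $\varepsilon^{j+k-s}/(j+k-s)$ if $\nu=j-k$, and $0$ otherwise. So the residue of $-I$ at $(p,q)=(j,k)$ is the coefficient of $\alpha^j\ta^k$ in $G_a$. Likewise, the residue of $-J$ is the coefficient of $\beta^j\tb^k$ in $G_b\,m^{-j}\theta^{-k}(1+\tb\theta_{\tb}/\theta)$. This coefficient equals
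$$\frac1{(2\pi i)^2}\int_{|\beta|=|\tb|=\delta}G_b\,\frac{d\alpha\wedge d\ta}{\alpha^{j+1}\ta^{k+1}},\qquad \alpha=m\beta,\quad\ta=\tb\theta ,$$
which is the coefficient of $\alpha^j\ta^k$ when $G_b$ is written in the coordinates $(\alpha,\ta)$. By Lemma \ref{L:compare} the two residues agree. \qed

\section{Reduction to Liouville's theorem. Proof of Theorem \ref{T:main}}

Let $f$ extend along all lines meeting $A$. Proposition \ref{P:analytic} applies to every line through $a$ or $b$. Restrict to a complex $2$-plane $\Pi$ containing $a$ and $b$, with the coordinates of Section \ref{S:Mellin}. Then Lemma \ref{L:identity} applies.

We claim that $G_b$ does not depend on $\tb$. Suppose that it does.

\medskip\noindent{\it Step 1. Continuation to the vertex.} The function
$$W(z,\alpha,\ta,\tb)=G_a(z,\alpha,\ta)-G_b\Big(z,\frac{\alpha z}{z-1},\tb\Big)$$
is holomorphic, and not identically zero, in a connected neighbourhood of $\Lambda=(\Omega\setminus\{1\})\times\{(0,0,0)\}$ in $\C^4$. It vanishes on the connected three-dimensional manifold
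$$V_0=\{(z,m\beta,\tb\theta,\tb):\ z\in R,\ |\beta|,|\tb|<\delta\}.$$
Let $V$ be the irreducible component of $\{W=0\}$ containing $V_0$. It contains an open piece of $\Lambda$, hence all of $\Lambda$. In particular it contains the origin.

Put
$$Z(\ta,\tb)=\Big(\frac{\tb}{\tb-\ta},\ \frac{\ta\tb}{\tb-\ta}\Big).$$
On $V_0$, for $\tb\ne0$, we have $Z=(\sigma,\tb(\sigma-1))$. The function
$$\rho\big((z,\beta(z-1)),(\sigma,\tb(\sigma-1))\big)$$
is holomorphic for $z\in U$ and small $\beta,\tb$. It vanishes when $\tb=\bar\beta$ and $(z,\beta(z-1))\in\partial D$. These points form a maximally totally real submanifold, so the function vanishes identically. Since $V$ is irreducible,
\begin{equation}\label{E:onV}
\rho\big((z,\alpha z),Z(\ta,\tb)\big)=0\quad\mbox{on }V\setminus\{\ta=\tb\}.
\end{equation}

\noindent{\it Step 2. The fibre over the vertex.} Let $\Sigma$ be a small representative of an irreducible component of the germ of $V\cap\{z=0\}$ at the origin. Then $\dim\Sigma\ge2$. By (\ref{E:onV}), its projection to the $(\ta,\tb)$-plane lies in
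$$Q=\{\ta=\tb\}\cup\{\ta\ne\tb:\ \rho(a,Z(\ta,\tb))=0\}.$$
Now $Z(\ta,0)=\bar a$ and $Z(0,\tb)=\bar b$. So (\ref{E:polar}) shows that $Q$ has no interior points and meets the coordinate axes only at the origin.

It follows that, near a generic point, $\Sigma$ is the product of a disc in the variable $\alpha$ and a smooth curve in $Q$. Neither $\ta$ nor $\tb$ is constant on this curve. Otherwise that coordinate would be constant, hence zero, on $\Sigma$, and the curve would lie in an axis. Thus an open piece $\Sigma_0$ of $\Sigma$ has the form
$$z=0,\qquad \tb=T(\ta),$$
where $(\alpha,\ta)$ ranges over an open set and $T$ is holomorphic and nonconstant.

\medskip\noindent{\it Step 3. The leading term.} Near $a$, expand
$$G_b\Big(z_1,\frac{z_2}{z_1-1},\tb\Big)=\sum_j P_j(z_1,z_2;\tb),$$
where $P_j$ is a homogeneous polynomial of degree $j$ in $(z_1,z_2)$. Let $k$ be the least index for which $P_k$ depends on $\tb$. Subtracting a holomorphic polynomial from $f|_{\Pi\cap\partial D}$, we may assume that $P_j=0$ for $j<k$. Then on $V$, near the origin,
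$$G_a(z,\alpha,\ta)=z^k\big(P_k(1,\alpha;\tb)+O(z)\big).$$
At a generic point of $\Sigma_0$ we have $P_k\ne0$. Also, each point of $\Sigma_0$ is a limit of points of $V$ with $z\neq0$. Therefore $G_a\not\equiv0$.

Write $G_a=z^j(g(\alpha,\ta)+O(z))$ with $g\not\equiv0$. Passing to the limit at generic points of $\Sigma_0$, we get $j=k$ and
$$g(\alpha,\ta)=P_k(1,\alpha;T(\ta)).$$
By the identity theorem, $g=\sum_{i=0}^k g_i(\ta)\alpha^i$ near the origin, and some $g_i$ is not constant.

\medskip\noindent{\it Step 4. Liouville's theorem.} For $v\in\C^2\setminus\{0\}$, let $H(v)$ be the coefficient of $\zeta^k$ in $F_a(\zeta v)$. By Proposition \ref{P:analytic}, $H$ is real-analytic. Also $H(\lambda v)=\lambda^kH(v)$ for complex $\lambda\ne0$, and near $(1,0)$
$$H(v)=\sum_{i=0}^k g_i(\bar v_2/\bar v_1)\,v_1^{k-i}v_2^i .$$
All holomorphic derivatives of $H$ of order $k+1$ vanish near $(1,0)$, hence everywhere. So those of order $k$ are antiholomorphic. They are homogeneous of degree $0$, so they are functions on $\mathbb{CP}^1$, and therefore constant. Thus all $g_i$ are constant. This contradiction proves the claim.

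\medskip
The claim says that $F_b|_\Pi$ is holomorphic near $a$. Every complex line through $a$ lies in some plane $\Pi$, and $F_b$ is real-analytic in $D\setminus\{b\}$. Hence the Taylor series of $F_b$ at $a$ contains only holomorphic terms, and $\bar\partial F_b=0$ throughout $D\setminus\{b\}$. The point $b$ is removable, and $F_b$ is continuous up to the boundary, where it equals $f$. Theorem \ref{T:main} is proved. \qed

\section{Meromorphic extension of the Mellin transforms. Proof of Theorem \ref{T:disc}}

We return to the setting of Section \ref{S:Mellin}, with no assumption of real-analyticity on $\Phi_a,\Phi_b$.

\begin{definition}
The pair $(a,b)$ is {\rm exceptional} if $\theta_0^{\,d}$ extends meromorphically from $\gamma$ to $\Omega$ for some integer $d\ge1$.

It is {\rm accessible} if $\log\theta$, as a germ at $(z,0,0)$, continues analytically along a path with the following properties. The path starts on $\gamma$, runs in $\Omega\setminus\{0,1\}$, and ends with $N\ge1$ positive turns around a circle $|z|=\delta<1$; the germs before and after these turns coincide.
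\end{definition}

The first notion depends only on the slice $\Omega$ and the two points.

\begin{proposition}\label{P:two}
If $(a,b)$ is accessible and not exceptional, then $\Phi_a$ is holomorphic in $(z,\alpha)$ for small $\alpha$. If in addition $D\subset\C^2$ is convex, then $F_a$ is holomorphic in $D$.
\end{proposition}
\pf Choose $R$ to meet the initial arc of the path. Continuing $\log m$ and $\log\theta$, we define $J$ on a Riemann surface formed by a chain of discs along the rest of the path. By Lemmas \ref{L:spread} and \ref{L:compare}, $I-J$ is negligible on this surface.

The $N$ turns leave $I$ unchanged and multiply $J$ by $e^{2\pi iNp}$. Hence
\begin{equation}\label{E:mono}
(1-e^{2\pi iNp})\,I\quad\mbox{is negligible}
\end{equation}
near a point of the circle. By Lemma \ref{L:spread}, the same holds on the domain $\Omega'$ inside the outer curve of $R$. So $I$ is meromorphic in $s$. Its poles are simple and lie at points with $Np\in\mathbb Z$ and $s\ge0$.

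\medskip\noindent{\it The functions $qI$ have no poles.} Suppose otherwise, and let $s_0$ be the least pole, over all $\nu$. At this pole $q\ne0$, because the poles of $I$ are simple. Put
$$K(z;p,q)=q\int_{|\beta|<\varepsilon}\Phi_b(z,\beta)\,\beta^{-p}\bar\beta^{-q}\,d^*\beta .$$
For $z\in R$ expand $\theta^{-q}=\sum c_{jk}(z,q)\beta^j\tb^k$, with $c_{00}=\theta_0^{-q}$. Then
$$q\,\theta^{-q}(1+\tb\theta_{\tb}/\theta)=\sum(q-k)\,c_{jk}\,\beta^j\tb^k .$$
By Lemma \ref{L:compare} and Taylor's formula, for every positive integer $M$ the difference
\begin{equation}\label{E:triangular}
qI-m^{-p}\sum_{j+k<M}c_{jk}(z,q)\,K(z;p-j,q-k)
\end{equation}
extends holomorphically to $R\times\{\Re s<M\}$.

Suppose that all the functions $K$ extend holomorphically to $R\times\{\Re s<t\}$. Then (\ref{E:triangular}) shows that $qI-m^{-p}\theta_0^{-q}K$ extends to $\Re s<t+1$. So all $K$ extend to $\Re s<\min(t+1,s_0)$. Starting from $t=0$, we reach $t=s_0$ in finitely many steps. Thus $K$ is meromorphic for $\Re s<s_0+1$.

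At the chosen pole, the residues $\varphi_a\not\equiv0$ of $qI$ and $\varphi_b$ of $K$ satisfy
$$\varphi_b=m^p\,\theta_0^{\,q}\,\varphi_a\quad\mbox{on }R .$$
For $\Re s<0$, both $qI$ and $K$ are holomorphic in $z\in\Omega'$. So their integrals against $z^j\,dz$, $j\ge0$, over closed curves in $R$ vanish. This persists under continuation in $s$, so $\varphi_a$ and $\varphi_b$ extend holomorphically to $\Omega'$.

Since $Np$ and $Nq\neq0$ are integers, the formula $\theta_0^{Nq}=m^{-Np}(\varphi_b/\varphi_a)^N$ shows that the pair is exceptional. This contradicts the hypothesis.

\medskip\noindent{\it End of the proof.} Divide (\ref{E:mono}) by $1-e^{2\pi iNp}$, and use the maximum principle near the zeros of this factor. We find that $qI$ is negligible.

Let $\phi_\nu(z,\tau)$ be the $\nu$-th Fourier coefficient of $\Phi_a(z,\cdot)$ on the circle $|\alpha|=e^\tau$. Then
$$I=\int_{-\infty}^{\log\varepsilon}\phi_\nu(z,\tau)e^{-s\tau}d\tau .$$
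The only possible pole of $I$ is $s=\nu$, and only for $\nu\geq0$. We remove it by subtracting $c_\nu(z)e^{\nu\tau}$ from $\phi_\nu$, with $c_\nu=0$ for $\nu<0$. For $z$ in a fixed closed disc in $\Omega'$, the resulting transform is entire of exponential type at most $B$, where $B$ does not depend on $\nu$. By the Paley--Wiener theorem on the line $\Re s=-1$, we get $\phi_\nu=c_\nu e^{\nu\tau}$ for $\tau<-B$.

So $\partial\Phi_a/\partial\bar\alpha=0$ for these $z$ and $|\alpha|<e^{-B}$. This distribution is holomorphic in $z$, so it vanishes along the whole slices.

If $D$ is convex, Proposition \ref{P:analytic} shows that $F_a$ is real-analytic in the connected set $D\setminus\{z_2=0\}$. Hence it is holomorphic there. The line is removable, since $F_a$ is bounded and continuous off $a$. \qed

\noindent{\bf Proof of Theorem \ref{T:disc}.} Let $f$ extend along the lines through the given points. Let $b=b_j$, and restrict to any $2$-plane containing $a$ and $b$. We check the two hypotheses of Proposition \ref{P:two}.

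The function $\sigma$ solves a polynomial equation, and near $\gamma$ it is a simple root. So $S$ is algebraic. By the implicit function theorem, $\sigma$ continues along every path in the $z$-plane that avoids a certain finite set. No continuation of $S$ tends to $0$ or $1$ at a point of $\Omega$, because $\rho(\cdot,\bar a)$ and $\rho(\cdot,\bar b)$ have no zeros in $D$.

In particular, near $z=0$ a branch of $\theta_0$ is a Puiseux series with a finite nonzero limit. After finitely many turns around a small circle, $S$, $\sigma$ and $\log\theta$ return to their initial germs. Thus the pair is accessible.

Suppose the pair is exceptional. By the preceding observation, $\theta_0^{\,d}$ has neither zeros nor poles in $\Omega$. So $\theta_0$ extends holomorphically to $\Omega$, and so does the function $1/\bar z=1-\theta_0$ on $\gamma$. The latter has winding number $1$, so its extension has a single simple zero $z_0$. Then the real function $(z-z_0)(\bar z-\bar z_0)$ extends holomorphically from $\gamma$, and so it is constant. Hence $\Omega$ is a disc, contrary to the hypothesis.

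Now Proposition \ref{P:two} and Lemma \ref{L:planes} show that $F_a$ is holomorphic in $D$. \qed

\section{Propagation of the tangential Cauchy--Riemann equations}

In the last two sections, $D$ is any bounded domain with connected real-analytic boundary.

\begin{proposition}\label{P:propagate}
Almost every $(a,b_2,\dots,b_n)\in D^n$ has the following property. If $f\in C(\partial D)$ extends along the lines through these points and is CR on a nonempty open subset of $\partial D$, then $f\in A(\partial D)$.
\end{proposition}
\pf Let $K\ne\partial D$ be the complement of the largest open set on which $f$ is CR. Let $bK$ be its boundary in $\partial D$.

\medskip\noindent{\it Step 1. The set $K$ is invariant under the flow of $X_c$, for each vertex $c$.} In adapted coordinates, the tangential Cauchy--Riemann operators are
$$\frac{\partial}{\partial\bar u_j}-\frac{\mu_{\bar u_j}}{\mu_t}\frac\partial{\partial t}.$$
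Their coefficients are holomorphic in $t$. Apply them to $F_c$ and integrate against a test function of $u$. The result is holomorphic for $\Im t>0$, and its distributional boundary value is the same expression for $f$. If this vanishes on an interval, it vanishes identically. The invariance follows.

\medskip\noindent{\it Step 2. A condition on $bK$.} Let $x\in\partial D$ with $X_a(x)\ne0$. Let $l$ be a complex linear form of norm $1$ with $l(x-a)=0$. Parametrize the line through $a$ and $x$ as $a+\zeta(x-a)$. Near $x$ it meets $\partial D$ in an analytic arc $\gamma_x$. Call a point $b$ {\it flat} for $(x,l)$ if
$$\Re\big(l(X_b)/\zeta\big)=0\quad\mbox{on }\gamma_x .$$
This is a closed real-analytic condition on $(x,l,b)$.

We claim that if $x\in bK$ and $X_a(x)\neq0$, then for some $l$ all the $b_j$ are flat. By Step 1, in coordinates adapted to $a$ the set $K$ is locally the product of a $t$-interval and a closed set $K'$. Suppose an open ball in the complement of $K'$ touches $K'$ at $u$. Along the whole arc over $u$, the conormal of the ball annihilates every $X_{b_j}$, since their trajectories stay in $K$. Along this arc the conormal has the form $\Re(l(dz)/\zeta)$, so the claim holds there. Such points $u$ are dense in the boundary of $K'$, and the claim follows by compactness of the set of forms $l$.

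\medskip\noindent{\it Step 3. For fixed $(x,l)$, the flat points $b$ with $l(b-a)\ne0$ form a set of real codimension at least $3$.} Take coordinates with $a=0$ and $x=(1,0,\dots,0)$, and write $b=(b^1,b')$. On the set $l(b)\neq0$ use the coordinates
$$c_1=1/l(b),\qquad c_2=b^1/l(b),\qquad e=b'/l(b).$$
Flatness means that
$$r_{z_1}\,\zeta(c_1\zeta-c_2)-\zeta\langle\partial r,(0,e)\rangle\quad\mbox{is real on }\gamma_x .$$
For fixed $e$, the solutions $(c_1,c_2)$ form a real affine subspace of $\C^2$. It is enough to show that its dimension is at most $1$.

If not, a real two-dimensional space of fields $i\zeta(c_1\zeta-c_2)\partial_\zeta$ is tangent to $\gamma_x$. Some nonzero field in this space vanishes at $\zeta=1$. In the variable $y=1/\zeta$ it is $\lambda(y-1)\partial_y$, with $\lambda\ne0$. A smooth arc through $y=1$ tangent to this field is straight. So $\gamma_x$ lies on a circle or line through $\zeta=0$. As $\partial D$ is closed and real-analytic, we get $a\in\partial D$, which is false.

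\medskip\noindent{\it Step 4. Counting dimensions.} Fix $a$. The pairs $(x,l)$ form a manifold of dimension $(2n-1)+(2n-3)$. Consider the real-analytic set of those $(x,l,b_2,\dots,b_n)$ for which all $b_j$ are flat and not all $l(b_j-a)$ vanish. By Step 3, its fibres over $(x,l)$ have codimension at least $3+2(n-2)=2n-1$. Stratify it and apply Sard's theorem. For almost all $(b_2,\dots,b_n)$, the corresponding pairs $(x,l)$ form a countable union of manifolds of dimension at most $2n-3$.

If all $l(b_j-a)$ vanish, then $x$ lies in the hyperplane $H$ spanned by the vertices. By Sard's theorem again, for almost all vertices both $H\cap\partial D$ and $\{X_a=0\}$ have dimension at most $2n-3$. None of the excluded null sets depends on $f$.

For the remaining vertices, $bK$ has zero $(2n-2)$-dimensional Hausdorff measure. So it does not disconnect $\partial D$, and $K=bK$. A closed set of zero $(2n-2)$-measure in a $(2n-1)$-manifold is removable for bounded solutions of first order linear equations \cite{HP}. Hence $f$ is CR on $\partial D$, and the Hartogs--Bochner theorem gives $f\in A(\partial D)$. \qed

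\section{Proof of Theorem \ref{T:number}}

Let $x_0$ be a point of $\partial D$ farthest from the origin. Near $x_0$ the boundary is strongly convex, so real-valued CR functions there are locally constant.

\medskip\noindent{\it Lower bounds.} In suitable affine coordinates, any $n-1$ points lie in $\{z_1=z_2=0\}$. The continuous function
$$f=\frac{z_1|z_1|^2}{|z_1|^2+|z_2|^2}$$
is linear on each line meeting this subspace. If it were CR, then $|z_2/z_1|$ would be constant on an open piece of $\partial D$ near $x_0$. This contradicts strong convexity. So a test set has at least $n$ points.

If $D$ is a ball, any $n$ points lie in a hyperplane $l=0$, and Globevnik's function $l^2/\bar l$ \cite{G1} extends along all lines through them. It is not CR, so $n+1$ points are needed. They suffice by Corollary \ref{C:main}.

\medskip
From now on, $D$ is not a ball. Take coordinates in which $x_0=0$ and the complex tangent hyperplane at $x_0$ is $z_n=0$. This hyperplane meets $\overline D$ only at $x_0$. Call a complex affine subspace {\it shallow} if it meets $D$ and is sufficiently close to a linear subspace of $\{z_n=0\}$. A shallow subspace meets $\overline D$ only near $x_0$. So it is transversal to $\partial D$ and cuts out a convex domain with real-analytic boundary.

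For small $\delta>0$, each pair in
$$\mathcal P=\{(a,b)\in D^2:\ |a|,|b|<\delta,\ \ |z_n(b-a)|<\delta|b-a|\}$$
spans a shallow line. The set $\mathcal P$ is open. It is connected, since we can move $b$ along a segment towards $a$, and then move $a$ and the direction.

\begin{lemma}\label{L:generic}
The exceptional pairs form a null set in $\mathcal P$.
\end{lemma}
\pf Parametrize the line as $a+z(b-a)$. For fixed $d$, the moments $\mu_k=\int_\gamma\overline m^{\,d}z^k\,dz$ are real-analytic on $\mathcal P$. The function $\overline m^{\,d}$ extends meromorphically if and only if $\sum\mu_kz^{-k-1}$ is rational. By Kronecker's theorem, this means that $\det(\mu_{j+k})_{0\le j,k\le M}=0$ for all large $M$.

Suppose the lemma is false. Then for some $d$ and $M_0$, all the determinants with $M\ge M_0$ vanish on a set of positive measure, and hence on $\mathcal P$.

Let $x\in\partial D$ be near $x_0$. Let $\mathbf n$ be the inner unit normal and $v\neq0$ a complex tangent vector at $x$. As $t\to0$, the slices $\{z:x+t^2\mathbf n+tzv\in D\}$ converge smoothly to the ellipse
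$$\mathcal E=\Big\{z:\ |z|^2\sum r_{z_j\bar z_k}v_j\bar v_k+\Re\Big(z^2\sum r_{z_jz_k}v_jv_k\Big)<|\nabla r|\Big\}.$$
The determinants pass to the limit. So, if $S$ is the Schwarz function of $\partial\mathcal E$, then $\big((S-\bar\zeta_2)/(S-\bar\zeta_1)\big)^d$ is meromorphic in $\mathcal E$ for any distinct $\zeta_1,\zeta_2\in\mathcal E$.

If $\mathcal E$ is not a disc, $S$ has a square root branch point at a focus. When $\bar\zeta_1,\bar\zeta_2$ differ from the value of $S$ there, the last function is branched too. Therefore $\mathcal E$ is a disc. In other words, $\sum r_{z_jz_k}(x)v_jv_k=0$ for all $x$ near $x_0$ and all complex tangent $v$.

A smooth strongly pseudoconvex hypersurface with this property lies locally in a quadric $h(z)+\Re l(z)=0$, with $h$ a Hermitian form and $l$ affine (\cite{DT}; see also \cite{Bo}). By analyticity and connectedness, all of $\partial D$ lies in this quadric. Strong convexity makes $h$ definite on a real hyperplane, and hence definite, since $h$ is Hermitian. So $D$ is a ball, a contradiction. \qed

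\noindent{\it Choice of the vertices.} Take a shallow hyperplane $z_n=\mathrm{const}$ whose intersection with $\overline D$ lies in $|z|<\delta$. In it choose affinely independent points $a^0\in\partial D$ and $b^0_2,\dots,b^0_n\in D$. Let $\mathcal O$ be the open set of all $(a,b_2,\dots,b_n)\in D^n$ sufficiently close to this tuple.

For these tuples, $(a,b_j)$ belongs to $\mathcal P$ and is accessible in every $2$-plane containing it. Indeed, $z=0$ is then so close to $\gamma$ that $\sigma$ is holomorphic over a small disc which contains $0$ and meets $\gamma$. We have $S(0)\neq0$, because $a\notin\partial D$. We have $S(0)\ne1$, because $S(0)$ is small. So we may take $N=1$ and a path in this disc avoiding the points where $S=0$ or $S=1$.

By Lemma \ref{L:generic} and Proposition \ref{P:propagate}, almost every tuple in $\mathcal O$ has no exceptional pair $(a,b_j)$ and has the propagation property. Fix such a tuple, and let $f$ extend along the lines through its points. It remains to find an open set on which $f$ is CR.

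If $n=2$, Proposition \ref{P:two} shows that $F_a$ is holomorphic in $D$ near $\gamma$. So $f$ is CR near $\gamma$.

If $n\ge3$, let $H$ be the hyperplane spanned by the vertices. Choose $x\in H\cap\partial D$ on none of the lines joining $a$ to the $b_j$. For $z$ near $x$, the plane through $a$, $b_j$ and $z$ is shallow. By Proposition \ref{P:two}, $F_a$ is holomorphic on its intersection with $D$. By Lemma \ref{L:planes}, $F_a$ is holomorphic in $D$ near $x$, and so $f$ is CR near $x$.

In both cases $f\in A(\partial D)$ by Proposition \ref{P:propagate}. Theorem \ref{T:number} is proved. \qed

\end{document}
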